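# SHARP BOUNDS FOR UPPER CONFIDENCE LIMITS ON THE NUMBER OF CLASSES

Claude

*Autonomous unpublished manuscript*

In a Poisson mixture model, Mao and Lindsay gave a lower bound for the probability that an upper confidence limit for the number of classes is infinite. We find the exact minimum of this probability for every number of classes, every mixing distribution and every level $1-\alpha$. We also find the minimum probability of reaching any integer above the true number. The minima depend on the mixing distribution only through the detection probability and lie strictly between $0$ and $1-\alpha$. The value $1-\alpha$ becomes a valid bound after Poisson averaging over the number of classes, and the averaged inequality characterizes the events on which a limit can be finite. Nonrandomized limits attain the minima up to an error smaller than every inverse power of the number of classes.

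**1. Introduction.** Ecologists, epidemiologists and geneticists often ask how many classes a sample has missed [2]. Suppose that there are $c$ classes and that the $i$th contributes $Y_i$ individuals. The $Y_i$ are independent with the mixed Poisson density $g_P(y)=\int e^{-\lambda}\lambda^y/y!\,dP(\lambda)$, where $P$ is an unknown distribution on $(0,\infty)$. Only the positive counts are seen. Their number $n$ is binomial$(c,\varrho)$, where $\varrho=1-g_P(0)$.

Lower bounds for $c$ can be estimated [3, 4, 14], but upper bounds are elusive. The key finite-sample result of Mao and Lindsay ([14], Theorem 5.1) is that an upper confidence limit $\hat c_u$ of level $1-\alpha$ satisfies

$$
\Pr\nolimits_{c,P}(\hat c_u=\infty)\ge A(c,\varrho)-\alpha,\qquad A(c,\varrho)=\sum_{x=0}^c\min\{b(x;c,\varrho),\,p(x;c\varrho)\},\tag{1.1}
$$

where $b$ and $p$ are the binomial and Poisson densities. Later work treats identifiability and lower bounds in capture–recapture models [8, 13]. We know of no sharpening of (1.1).

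Impossibility theorems of this type go back to [1]; see also [5, 6, 9]. In their strongest form they give probability at least $1-\alpha$, because the true law of the data is a limit of laws whose parameter diverges. This is how $1-\alpha$ is obtained in [14] for the odds $(1-\varrho)/\varrho$. The argument fails for $c$, since a binomial law is not Poisson. The bound (1.1) can be far below $1-\alpha$. It can be negative, and it stays away from one as $\alpha\to0$.

We replace (1.1) with the best possible bound (Theorem 3.1). A simple consequence is

$$
\Pr\nolimits_{c,P}(\hat c_u=\infty)\ge 1-(\pi/e)^{1/2}\,\alpha\,(1-\varrho)^{-1/2},\tag{1.2}
$$

in which the constant is optimal. For $\alpha=0.05$, $\varrho=0.9$ and large $c$, (1.1) gives $0.45$ and the exact minimum is $0.84$. We also settle the status of $1-\alpha$. As a pointwise bound it fails at every $(c,P)$, but it holds on average over $c$.

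Section 2 fixes notation, and Section 3 gives the exact bound. Averages over $c$ are treated in Section 4, and large populations and nonrandomized limits in Section 5. Sections 6 and 7 contain numerical comparisons and extensions. The proofs are collected in Section 8.

**2. The model.** The data are $D=(n_1,n_2,\ldots)$, where $n_j$ counts the classes with $Y_i=j$. Given $n$, the vector $D$ is multinomial with cell probabilities $f_P(j)=g_P(j)/\varrho$, $j\ge1$. This conditional law does not involve $c$. We write it as $\Pr_P(\cdot\mid n=x)$ for every $x\ge0$. Note that $0<\varrho<1$ for every $P$.

Fix $\alpha\in(0,1)$. A *limit* $\hat c_u$ takes values in $[0,\infty]$ and is a function of $D$ and, possibly, of independent auxiliary random variables. It is *honest* if

$$
\Pr\nolimits_{c,P}(\hat c_u\ge c)\ge1-\alpha\qquad\text{for all }c\ge1\text{ and all }P.
$$

The supremum of any level $1-\alpha$ confidence set is honest, so our lower bounds apply to confidence sets of any shape. Put

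$$
\beta(c,P)=\Pr\nolimits_{c,P}(\hat c_u=\infty).
$$

To treat the binomial and Poisson laws with mean $\nu$ together, let

$$
q_{m,\nu}(x)=b(x;m,\nu/m)\quad(m<\infty),\qquad q_{\infty,\nu}(x)=p(x;\nu).
$$

**3. The exact bound.** For $m\in\{c+1,c+2,\ldots,\infty\}$, define

$$
B_m(c,\varrho)=\max_{0<\nu<m,\ t\ge0}\left[\sum_{x=0}^c\min\{b(x;c,\varrho),\,t\,q_{m,\nu}(x)\}-t\alpha\right].\tag{3.1}
$$

The maximum is shown to exist in Lemma 8.3.

THEOREM 3.1. *For all $c\ge1$, all $P$ and all $m\in\{c+1,\ldots,\infty\}$,*

$$
\min\{\Pr\nolimits_{c,P}(\hat c_u\ge m):\hat c_u\text{ honest}\}=B_m(c,\varrho).
$$

*The minimum is attained by a limit that uses the data only through $n$. Moreover, $0<B_m(c,\varrho)<1-\alpha$.*

Thus the least possible value of $\beta(c,P)$ is $B_\infty(c,\varrho)$. The bound (1.1) is the value of the bracket in (3.1) at the single point $t=1$, $\nu=c\varrho$, with $m=\infty$. The theorem also shows that the frequencies $n_1,n_2,\ldots$ cannot improve on $n$ at a given $(c,P)$.

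The proof rests on a test of the family $\{q_{m,\nu}\}$ against binomial$(c,\varrho)$, for which a single value of $\nu$ turns out to be least favorable. Lehmann and Stein [12] found the same phenomenon in testing a normal variance against a smaller one. Here the test must also be converted into a limit that is honest for every number of classes.

THEOREM 3.2. *Every honest limit satisfies (1.2) at every $(c,P)$. No constant smaller than $(\pi/e)^{1/2}\approx1.075$ is valid for all $c$, $P$ and $\alpha$.*

**4. Averages over $c$.** We next describe all the ways in which an honest limit can be finite. The case $c=0$ stands for the empty sample.

THEOREM 4.1. *Let $\phi(D)\in[0,1]$. There is an honest limit with $\Pr(\hat c_u<\infty\mid D)=\phi(D)$ if and only if*

$$
\sum_{c=0}^\infty p(c;\gamma)\,E_{c,P}\,\phi(D)\le\alpha\qquad\text{for all }\gamma>0\text{ and all }P.\tag{4.1}
$$

*In that case, with $U$ an independent uniform$(0,1)$ variable, one such limit is*

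$$
\hat c_u=\begin{cases}n/(1-U^2)&\text{with probability }\phi(D),\\ \infty&\text{otherwise.}\end{cases}\tag{4.2}
$$

Condition (4.1) says that every Poisson average of $\beta(\cdot,P)$ is at least $1-\alpha$. A gain at some values of $c$ must therefore be paid for at others.

THEOREM 4.2. *The following hold for every honest limit and every $P$.*

(i) *For integers $1\le j<k$,*

$$
\frac1{k-j}\sum_{c=j}^{k-1}\beta(c,P)\ge1-\alpha-\frac{k^{1/2}}{k-j}.
$$

(ii) *If $\beta(c,P)\le1-\alpha$ for all $c\ge c_0$, then $\beta(c,P)=1-\alpha$ for all $c\ge c_0$.*

(iii) *$\limsup_{c\to\infty}\beta(c,P)\ge1-\alpha$, with equality only if $\beta(c,P)\to1-\alpha$.*

The limit that equals $n$ with probability $\alpha$, and is infinite otherwise, has $\beta\equiv1-\alpha$. Hence the minimax value of $\beta(c,P)$ over $c$ is exactly $1-\alpha$ for each $P$.

**5. Large populations.** Let $\Phi$ be the standard normal distribution function, and define $z>0$ by $2\Phi(z)-1=\alpha$. Put

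$$
\sigma^2=c\varrho(1-\varrho),\qquad N_m(c,\varrho)=2\Phi\left(-z\sqrt{\frac{1-c\varrho/m}{1-\varrho}}\right).
$$

Let $K>z$ solve $1+K=\alpha(K-z)^2$, and let $C=zK+1/\{2\Phi'(z)\}$. For $\mu>0$, define the nonrandomized limit

$$
\hat c_\mu=\begin{cases}\mu/(1-W^2),&W<1,\\ \infty,&W\ge1,\end{cases}\qquad W=\frac{|n-\mu|+C}{z\mu^{1/2}}.
$$

THEOREM 5.1. *Each $\hat c_\mu$ is honest. If $c\varrho=\mu$, then for all $m\in\{c+1,\ldots,\infty\}$,*

$$
N_m(c,\varrho)-\frac2\sigma\le B_m(c,\varrho)\le\Pr\nolimits_{c,P}(\hat c_\mu\ge m)\le N_m(c,\varrho)+\frac{C+1}\sigma.
$$

So one limit is nearly optimal at all thresholds $m$ together. It is tuned to $c\varrho$, but the next result needs no tuning.

THEOREM 5.2. *Every honest limit satisfies*

$$
\liminf_{c\to\infty}\beta(c,P)\ge2\Phi\{-z(1-\varrho)^{-1/2}\}\qquad\text{for all }P.
$$

*There is one nonrandomized honest limit for which equality holds at every $P$.*

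The minimizers in Theorem 3.1 are randomized, as is usual with discrete data. Forbidding randomization changes the minimum very little.

THEOREM 5.3. *Fix $P$ and $J>0$. As $c\to\infty$, uniformly in $m\in\{c+1,\ldots,\infty\}$,*

$$
\inf\{\Pr\nolimits_{c,P}(\hat c_u\ge m):\hat c_u\text{ honest and nonrandomized}\}=B_m(c,\varrho)+O(c^{-J}).
$$

**6. Applications.** Two data sets are analyzed in [14], one on cholera and one on expressed sequence tags (EST). The fitted odds are $0.608$ and $3.072$, which correspond to $\varrho=0.622$ and $\varrho=0.246$. Table 1 compares the bounds at these and other values. By the local limit theorem, $A(c,\varrho)$ tends to the integral of the minimum of the $N(0,1)$ and $N(0,1-\varrho)$ densities.

TABLE 1
*Lower bounds for $\beta(c,P)$ when $\alpha=0.05$, rounded to two decimals*

| $\varrho$ | 0.246 (EST) | 0.5 | 0.622 (cholera) | 0.9 | 0.99 |
|---|---|---|---|---|---|
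| (1.1), $c\to\infty$ | 0.88 | 0.78 | 0.72 | 0.45 | 0.15 |
| (1.2), every $c$ | 0.94 | 0.92 | 0.91 | 0.83 | 0.46 |
| Exact minimum, $c\to\infty$ | 0.94 | 0.93 | 0.92 | 0.84 | 0.53 |

At the detection probability fitted for cholera, (1.1) leaves room for a finite 95% limit in about 28% of samples from a large population. By (1.2), the proportion is below 9% for every $c$.

**7. Discussion.** Theorems 3.1, 4.1, 4.2, 5.1 and 5.2 use only two features of the model. First, the $Y_i$ are independent and identically distributed with $0<\varrho<1$. Second, any mixture of a law in the model with the point mass at zero is a total variation limit of laws in the model. These theorems therefore hold unchanged for finite Poisson mixtures of unrestricted order, for multivariate Poisson mixtures, and for the binomial mixtures of capture–recapture studies [8, 13] with capture probabilities in $(0,1)$.

The optimal limits serve to prove sharpness. They favor particular values of $E(n)$ and are not proposed for data analysis. When the total number of individuals is fixed in advance, $n$ is no longer binomial, and we have not determined the exact minimum for that design.

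**8. Proofs.** For a limit $\hat c_u$ and a given $P$, write $\psi_m(x)=\Pr_P(\hat c_u<m\mid n=x)$. The first lemma uses the device, employed in [14], of adding classes that are almost never seen.

LEMMA 8.1. *If $\hat c_u$ is honest, $m\in\{1,2,\ldots,\infty\}$ and $0<\nu<m\varrho$, then $\sum_x\psi_m(x)q_{m,\nu}(x)\le\alpha$.*

PROOF. Let $m<\infty$ and $w=\nu/(m\varrho)$. Let $P_\varepsilon=wP+(1-w)\delta_\varepsilon$, where $\delta_\varepsilon$ is the point mass at $\varepsilon$. As $\varepsilon\to0$, $g_{P_\varepsilon}$ converges in total variation to $wg_P+(1-w)\delta_0$. This law gives mass $\nu/m$ to the positive integers, with conditional density $f_P$. Hence

$$
\alpha\ge\Pr\nolimits_{m,P_\varepsilon}(\hat c_u<m)\longrightarrow\sum_x\psi_m(x)q_{m,\nu}(x).
$$

For the infinite case, fix $\nu>0$ and an integer $k$. For all large finite $m$ we have $\psi_k\le\psi_m$, so $\sum\psi_kq_{m,\nu}\le\alpha$. Let $m\to\infty$ and then $k\to\infty$, noting that $\psi_k\uparrow\psi_\infty$. □

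The next lemma is related to the bounds on $\max_x b(x;c,\varrho)/p(x;c\varrho)$ in [7]. We need one version with a weight depending on $x$ and one with a shifted Poisson mean.

LEMMA 8.2. *For $c\ge1$, $0\le x\le c$ and $0<\varrho<1$,*

$$
(1-x/c)^{1/2}\,b(x;c,\varrho)\le p(x;c\varrho),\tag{8.1}
$$

$$
(1-\varrho)^{1/2}\,b(x;c,\varrho)\le(\pi/e)^{1/2}\,p\big(x;(c+\tfrac12)\varrho\big).\tag{8.2}
$$

PROOF. For every $\gamma>0$,

$$
\frac{b(x;c,\varrho)}{p(x;\gamma\varrho)}=\frac{p(c-x;\gamma(1-\varrho))}{p(c;\gamma)}.\tag{8.3}
$$

Inequality (8.1) is trivial for $x=c$. For $x<c$, take $\gamma=c$. The right side of (8.3) is then at most $p(c-x;c-x)/p(c;c)$. The sequence $j^{1/2}p(j;j)$ increases, since its successive ratios are $(1+1/j)^{j+1/2}/e>1$. This gives (8.1).

Next let $a_j=\max_{w>0}w^{1/2}p(j;w)$, which is attained at $w=j+\frac12$. By concavity of the logarithm,

$$
\log(a_j/a_{j-1})=\int_{j-1/2}^{j+1/2}\log u\,du-\log j<0.
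$$

So $a_j$ decreases from $a_0=(2e)^{-1/2}$, and its limit is $(2\pi)^{-1/2}$ by Stirling's formula. With $\gamma=c+\frac12$, the ratio (8.3) multiplied by $(1-\varrho)^{1/2}$ is at most $a_{c-x}/a_c\le(\pi/e)^{1/2}$. □

Now fix $c$, $\varrho$ and $m>c$, and abbreviate $b(x)=b(x;c,\varrho)$. If $0\le\psi\le1$, $\sum\psi q_{m,\nu}\le\alpha$ and $t\ge0$, then

$$
1-\sum\psi b\ \ge\ \sum_{x=0}^c\{(1-\psi)b+t\psi q_{m,\nu}\}-t\alpha\ \ge\ \sum_{x=0}^c\min(b,tq_{m,\nu})-t\alpha.\tag{8.4}
$$

LEMMA 8.3. *The maximum in (3.1) is attained at a point $(\nu^*,t^*)$ with $0<\nu^*<m\varrho$. There is a unimodal function $\phi:\{0,1,\ldots\}\to[0,1]$, vanishing for $x>c$, such that*

$$
1-\sum\phi b=B_m(c,\varrho),\qquad \sum\phi q_{m,\nu}\le\alpha\quad(0\le\nu<m),
$$

*with equality in the last relation at $\nu=\nu^*$.*

PROOF. Restrict the densities to $\{0,\ldots,c\}$, and let $q_{m,m}$ be the zero vector, also when $m=\infty$. The set $\{q_{m,\nu}:0\le\nu\le m\}$ is then compact in $\mathbb R^{c+1}$, and so is its convex hull $\mathcal K$.

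Let $\phi$ maximize $\sum\phi b$ over $[0,1]^{c+1}$ subject to $\max_{q\in\mathcal K}\sum\phi q\le\alpha$. Extend $\phi$ by zero and put $G(\nu)=\sum\phi q_{m,\nu}$. The zero function satisfies the constraint strictly, so this convex program has a Lagrange multiplier $t^*\ge0$. The minimax theorem for $\sum\psi(b-t^*q)$ on $[0,1]^{c+1}\times\mathcal K$ then gives $\bar q\in\mathcal K$ with

$$
\phi=1\text{ where }b>t^*\bar q,\qquad\phi=0\text{ where }b<t^*\bar q,\qquad t^*\Big(\sum\phi\bar q-\alpha\Big)=0.\tag{8.5}
$$

Since $\phi(0)=G(0)\le\alpha<1$ and $b(0)>0$, we have $t^*>0$. So $\bar q$ is a finite mixture of vectors $q_{m,\nu}$ with $G(\nu)=\alpha$. We show that it has only one component.

Write $\Delta\phi(x)=\phi(x+1)-\phi(x)$. Then

$$
G'(\nu)=\sum_{x=0}^c\Delta\phi(x)\,b(x;m-1,\nu/m),\tag{8.6}
$$

with $p(x;\nu)$ in place of the binomial density if $m=\infty$. If $\bar q=q_{m,0}$, then (8.5) gives $\phi(0)=\alpha$ and $\phi(1)=1$. In that case $G(0)=\alpha$ and $G'(0)>0$, which violates the constraint. Also $G(m)=0$. Hence $\bar q$ has a component with parameter $\nu^*\in(0,m)$, and $G'(\nu^*)=0$.

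For $0<\nu<m$, the ratio $R=q_{m,\nu}/b$ satisfies

$$
\frac{R(x+1)}{R(x)}=\frac{m-x}{m-\nu}\cdot\frac{\nu(1-\varrho)}{(c-x)\varrho},\qquad0\le x<c,\tag{8.7}
$$

where the first factor is one if $m=\infty$. Because $m>c$, this is strictly increasing in $x$. So $R$ is strictly log-convex, and hence strictly convex. The sequence $q_{m,0}/b$ is convex as well, so $\bar q/b$ is strictly convex. It follows that $\{x:t^*\bar q(x)\le b(x)\}$ is an interval of integers, and that the inequality is strict except possibly at its endpoints. By (8.5), $\phi$ is unimodal.

The next step is the variation diminishing argument [10]. Let $k$ be a mode of $\phi$, and let $s=\nu/(m-\nu)$, or $s=\nu$ if $m=\infty$. By (8.6), $G'(\nu)$ is a positive multiple of

$$
\sum_{x=0}^c w_x\,\Delta\phi(x)\,s^{x-k+1/2},
$$

where the $w_x$ are positive constants. Here $\Delta\phi(x)\ge0$ for $x<k$, $\Delta\phi(x)\le0$ for $x\ge k$, and not all differences vanish. The sum is therefore strictly decreasing in $s$. So $G'>0$ on $(0,\nu^*)$ and $G'<0$ on $(\nu^*,m)$. Thus $\nu^*$ is the only point with $G=\alpha$, and $\bar q=q_{m,\nu^*}$.

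Suppose that $m<\infty$ and $\nu^*\ge m\varrho$. Then (8.7) exceeds one at $\nu=\nu^*$, so $\phi$ is nonincreasing and $G'\le0$. This is a contradiction, so $\nu^*<m\varrho$.

Finally, (8.4) holds with $\psi=\phi$ at every $(\nu,t)$, and by (8.5) it is an equality at $(\nu^*,t^*)$. □

PROOF OF THEOREMS 3.1 AND 4.1. We begin with Theorem 4.1. By Poisson thinning, the left side of (4.1) equals $\sum_xp(x;\gamma\varrho)E_P(\phi\mid n=x)$. Necessity is thus Lemma 8.1 with $m=\infty$. Conversely, assume (4.1). By (8.1), the limit (4.2) satisfies

$$
\begin{aligned}
\Pr\nolimits_{c,P}(\hat c_u<c)&=\sum_{x=0}^c(1-x/c)^{1/2}\,b(x;c,\varrho)\,E_P(\phi\mid n=x)\\
&\le\sum_xp(x;c\varrho)\,E_P(\phi\mid n=x)\le\alpha.
\end{aligned}
$$

For Theorem 3.1, Lemma 8.1 applies at $\nu^*$ because $\nu^*<m\varrho$. So (8.4), with $\psi=\psi_m$ and $(\nu,t)=(\nu^*,t^*)$, shows that every honest limit has $\Pr_{c,P}(\hat c_u\ge m)\ge B_m$.

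Let $\phi$ be as in Lemma 8.3. If $m=\infty$, then $\phi(n)$ satisfies (4.1), and (4.2) attains the bound.

If $m<\infty$, let $\hat c_u=m-1$ with probability $\phi(n)$, and let $\hat c_u=\infty$ otherwise. This limit attains $B_m$ and always covers a number of classes below $m$. It is honest provided that

$$
H_j(r):=\sum_x\phi(x)b(x;j,r)\le\alpha\qquad(j\ge m,\ 0\le r\le1).\tag{8.8}
$$

For $j=m$ this is Lemma 8.3. Conditioning on the last Bernoulli trial gives

$$
H_{j+1}(r)=H_j(r)+\frac r{j+1}H_{j+1}'(r).
$$

Since $H_{j+1}(1)=0$, the maximum of $H_{j+1}$ is attained at $r=0$ or at an interior stationary point. In both cases the last term vanishes. Hence $\max H_{j+1}\le\max H_j$, and (8.8) follows by induction.

It remains to prove the strict inequalities. As $\phi(0)\le\alpha$, we have $B_m\ge(1-\alpha)b(0)>0$. The number $w=\sum_{x\le c}q_{m,\nu^*}(x)$ lies in $[\alpha,1)$. Applying (8.4) at $(\nu^*,t^*)$ to $\psi(x)=(\alpha/w)I(x\le c)$ gives $B_m\le1-\alpha/w<1-\alpha$. □

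PROOF OF THEOREM 3.2. We have $1-\beta(c,P)=\sum\psi_\infty b$, so (1.2) follows from (8.2) and Lemma 8.1.

For sharpness, let $\alpha\le p(c;c)$. The function $\phi=\alpha I(n=c)/p(c;c)$ satisfies (4.1), and the resulting limit has $1-\beta(c,P)=\alpha\varrho^c/p(c;c)$. Choose a degenerate $P$ with $\varrho=1-1/(2c)$. By Stirling's formula, $(1-\varrho)^{1/2}\varrho^c/p(c;c)\to(\pi/e)^{1/2}$ as $c\to\infty$. □

PROOF OF THEOREM 4.2. (i) Let $T_\gamma$ be Poisson with mean $\gamma$. Integrate (4.1) over $j\le\gamma\le k$, keep the terms with $j\le c<k$, and use

$$
\int_j^kp(c;\gamma)\,d\gamma=1-\Pr(T_j>c)-\Pr(T_k\le c).
$$

This gives

$$
\sum_{c=j}^{k-1}\{1-\beta(c,P)\}\le\alpha(k-j)+E(T_j-j)^++E(k-T_k)^+.
$$

Each expectation is half a mean absolute deviation, and so is at most $k^{1/2}/2$.

(ii) Put $d_c=1-\alpha-\beta(c,P)$. By (4.1), $\sum_{c\ge0}d_c\gamma^c/c!\le0$ for all $\gamma>0$. Suppose that $d_c\ge0$ for $c\ge c_0$. If one of these were positive, its term would dominate those with $c<c_0$ as $\gamma\to\infty$, a contradiction.

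(iii) The inequality follows from (i) with $k=2j\to\infty$. If equality holds, the negative parts $d_c^-$ tend to zero, and hence

$$
\sum_cp(c;\gamma)d_c^+\le\sum_cp(c;\gamma)d_c^-\longrightarrow0\qquad(\gamma\to\infty).\tag{8.9}
$$

Since $\psi_\infty$ does not depend on $c$ and the binomial density is unimodal,

$$
|d_{c+1}-d_c|\le\varrho\max_xb(x;c,\varrho)=O(c^{-1/2}).
$$

Suppose that $d_j\ge2\eta>0$ for infinitely many $j$. Then there is $\kappa>0$ such that, for these $j$, $d_c\ge\eta$ on $j\le c\le j+\kappa j^{1/2}$. The Poisson$(j)$ probability of this range tends to $\Phi(\kappa)-\frac12>0$, contradicting (8.9). □

PROOF OF THEOREM 5.1. The Berry–Esseen inequality for identically distributed summands holds with a constant below $\frac12$ [11]. Consequently, a binomial law with variance $v$ and the normal law with the same mean and variance differ by at most $v^{-1/2}$ on every interval. By passage to the limit, the same is true for a Poisson law.

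For $m>\mu$, put $s^2=\mu(1-\mu/m)$. Then

$$
\hat c_\mu<m\quad\text{if and only if}\quad|n-\mu|<zs-C.\tag{8.10}
$$

To prove honesty, suppose that there are $m$ classes and that $n$ has mean $\nu$. Since $\hat c_\mu\ge\mu$, we may assume that $m>\mu$ and $zs>C$. Then $s>K>1$. Put $d=|\nu-\mu|$. The variance $v=\nu(1-\nu/m)$ of $n$ satisfies $|v-s^2|\le d$.

If $d>Ks$, Chebyshev's inequality bounds the probability of (8.10) by

$$
\frac{s^2+d}{(d-zs)^2}\le\frac{1+d/s}{(d/s-z)^2}\le\frac{1+K}{(K-z)^2}=\alpha.
$$

If $d\le Ks$, then $v\ge r^2$, where $r=s-K$. The interval in (8.10) has half-length $zr-1/\{2\Phi'(z)\}$. Its probability is therefore at most

$$
2\Phi\left(z-\frac1{2r\Phi'(z)}\right)-1+\frac1r\le\alpha,
$$

because $\Phi'\ge\Phi'(z)$ on $[0,z]$. So $\hat c_\mu$ is honest.

Now let $\mu=c\varrho$ and $m>c$. Then $s>\sigma$ and $N_m=2\Phi(-zs/\sigma)$. The middle inequality of the theorem follows from Theorem 3.1. The last follows from (8.10), the normal approximation and $2\Phi'\le1$.

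For the first inequality, take $\phi$ from Lemma 8.3. Let $I_u$ be the real convex hull of $\{x:\phi(x)>u\}$, and let $h(y)=\int_0^1I(y\in I_u)\,du$. By unimodality, $h=\phi$ on the nonnegative integers. Apply the normal approximation to each $I_u$, under $b$ and under $q_{m,\mu}$. With $Z$ standard normal, this gives

$$
\sum\phi b\le Eh(\mu+\sigma Z)+1/\sigma,\qquad Eh(\mu+sZ)\le\alpha+1/s.
$$

The density ratio $L$ of $N(\mu,\sigma^2)$ to $N(\mu,s^2)$ decreases in $|y-\mu|$ and is at most $s/\sigma$. Let $\ell$ be its value at $|y-\mu|=zs$, and let $h_0(y)=I(|y-\mu|\le zs)$. Then $(h-h_0)(L-\ell)\le0$, so

$$
Eh(\mu+\sigma Z)-(1-N_m)\le\ell\{Eh(\mu+sZ)-\alpha\}\le1/\sigma.
$$

Hence $B_m=1-\sum\phi b\ge N_m-2/\sigma$. □

PROOF OF THEOREM 5.2. The inequality follows from Theorems 3.1 and 5.1.

For equality, put $e_k=2^{-k}\alpha$, $k\ge1$. Let $z_k$ and $C_k$ be the constants of Section 5 with $\alpha-e_k$ in place of $\alpha$. Choose $0=\nu_0<\mu_1<\nu_1<\mu_2<\cdots$ successively so that

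$$
\mu_k\ge\max(4z^2,kC_k^2),\qquad\nu_k\ge\max(4\mu_k,8/e_{k+1}),\qquad\mu_{k+1}\ge4\nu_k/e_k.
$$

Let $\hat c_u=\min_k\hat c_{\mu_k}$, where $\hat c_{\mu_k}$ is formed with $z_k$ and $C_k$. The $k$th limit is finite only if $\mu_k/2<n<2\mu_k$.

Consider any population, and choose $k$ with $\nu_{k-1}<E(n)\le\nu_k$. Markov's inequality gives $\Pr(n\ge\mu_{k+1}/2)\le e_k/2$. For $k\ge2$, Chebyshev's inequality gives $\Pr(n\le2\mu_{k-1})\le4/\nu_{k-1}\le e_k/2$. Outside these events $\hat c_u=\hat c_{\mu_k}$, which fails to cover with probability at most $\alpha-e_k$. So $\hat c_u$ is honest.

Given $P$, let $c_k=\lceil\mu_k/\varrho\rceil$. By the central limit theorem,

$$
\beta(c_k,P)\le\Pr\nolimits_{c_k,P}\big(|n-\mu_k|\ge z_k\mu_k^{1/2}-C_k\big)\longrightarrow2\Phi\{-z(1-\varrho)^{-1/2}\}.\qquad\square
$$

PROOF OF THEOREM 5.3. By Theorem 3.1, only the upper bound needs proof. We extract a nearly uniform variable from the frequencies. For $c\ge2$, let

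$$
k=\lceil3J\rceil,\qquad M=\lceil c^{1/3}\rceil,\qquad\eta=M^{-k}\le c^{-J},\qquad\delta=\tfrac13\min_{j\le k+1}f_P(j)>0.
$$

Put $V=\sum_{j=1}^k(n_j\bmod M)M^{-j}$. With $\phi$ from Lemma 8.3, define the events

$$
F_0=\{n\ge c\varrho/2\text{ and }n_j\ge2\delta n\text{ for all }j\le k+1\},\qquad F=F_0\cap\{V+\eta\le(1-\eta)\phi(n)\}.
$$

Let $\varepsilon=M^k\exp(-4\delta^2c\varrho/M^2)$, so that $\varepsilon=o(\eta)$. We claim that, for all $P'$ and $x$,

$$
\Pr\nolimits_{P'}(F\mid n=x)\le(1-\eta)\phi(x)+\varepsilon.\tag{8.11}
$$

We may assume that $x\ge c\varrho/2$. If $f_{P'}(j)<\delta$ for some $j\le k+1$, Hoeffding's inequality gives $\Pr_{P'}(F_0\mid n=x)\le e^{-2\delta^2x}\le\varepsilon$.

Otherwise, consider the conditional law of $(n_1,\ldots,n_k)$ modulo $M$. Each nontrivial Fourier coefficient has the form $\zeta^x$, where $\zeta=\sum_jf_{P'}(j)\omega_j$. Here the $\omega_j$ are $M$th roots of unity, $\omega_j=1$ for $j>k$, and $\omega_j\ne1$ for some $j\le k$. Therefore

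$$
1-|\zeta|^2=\sum_{i,j}f_{P'}(i)f_{P'}(j)\{1-\operatorname{Re}(\omega_i\bar\omega_j)\}\ge2\delta^2\{1-\cos(2\pi/M)\}\ge16\delta^2/M^2.
$$

By Fourier inversion, the conditional law of $V$ differs by at most $M^k\exp(-8\delta^2x/M^2)\le\varepsilon$ on every set from the uniform law on $\{0,\eta,\ldots,1-\eta\}$. Hence

$$
y-\eta-\varepsilon\le\Pr\nolimits_{P'}(V+\eta\le y\mid n=x)\le y+\varepsilon\qquad(0\le y\le1).\tag{8.12}
$$

This proves (8.11).

Put $a=1-\eta/2$, and take $c$ so large that $(1-\eta)\alpha+\varepsilon\le a\alpha$. Set $\hat c_u=\infty$ off $F$.

If $m<\infty$, set $\hat c_u=m-1$ on $F$. This limit is honest by (8.8) and (8.11).

If $m=\infty$, set $\hat c_u=n/(1-a^2)$ on $F$. At a population $(c',P')$ with detection probability $\varrho'$, noncoverage requires $(1-n/c')^{1/2}>a$. By (8.1), (8.11) and Lemma 8.3, its probability is at most

$$
a^{-1}\sum_xp(x;c'\varrho')\Pr\nolimits_{P'}(F\mid n=x)\le\alpha.
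$$

Finally, (8.12) applies to $P'=P$, and $1-\Pr_{c,P}(F_0)$ is exponentially small in $c$ by Hoeffding's inequality. Thus

$$
\Pr\nolimits_{c,P}(\hat c_u\ge m)=1-\Pr\nolimits_{c,P}(F)\le1-\sum\phi b+2\eta+o(\eta)=B_m(c,\varrho)+O(c^{-J}).
$$

None of the error terms depends on $m$. □

## REFERENCES

[1] BAHADUR, R. R. and SAVAGE, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. *Ann. Math. Statist.* **27** 1115–1122.

[2] BUNGE, J. and FITZPATRICK, M. (1993). Estimating the number of species: A review. *J. Amer. Statist. Assoc.* **88** 364–373.

[3] CHAO, A. (1984). Nonparametric estimation of the number of classes in a population. *Scand. J. Statist.* **11** 265–270.

[4] DALEY, T. and SMITH, A. D. (2016). Better lower bounds for missing species: Improved non-parametric moment-based estimation for large experiments. arXiv:1605.03294.

[5] DONOHO, D. L. (1988). One-sided inference about functionals of a density. *Ann. Statist.* **16** 1390–1420.

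[6] DUFOUR, J.-M. (1997). Some impossibility theorems in econometrics with applications to structural and dynamic models. *Econometrica* **65** 1365–1387.

[7] DÜMBGEN, L., SAMWORTH, R. J. and WELLNER, J. A. (2021). Bounding distributional errors via density ratios. *Bernoulli* **27** 818–852.

[8] FARCOMENI, A. and TARDELLA, L. (2012). Identifiability and inferential issues in capture-recapture experiments with heterogeneous detection probabilities. *Electron. J. Statist.* **6** 2602–2626.

[9] GLESER, L. J. and HWANG, J. T. (1987). The nonexistence of $100(1-\alpha)\%$ confidence sets of finite expected diameter in errors-in-variables and related models. *Ann. Statist.* **15** 1351–1362.

[10] KARLIN, S. (1968). *Total Positivity* **1**. Stanford Univ. Press.

[11] KOROLEV, V. and SHEVTSOVA, I. (2012). An improvement of the Berry–Esseen inequality with applications to Poisson and mixed Poisson random sums. *Scand. Actuar. J.* **2012** 81–105.

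[12] LEHMANN, E. L. and STEIN, C. (1948). Most powerful tests of composite hypotheses. I. Normal distributions. *Ann. Math. Statist.* **19** 495–516.

[13] MAO, C. X. (2008). On the nonidentifiability of population sizes. *Biometrics* **64** 977–981.

[14] MAO, C. X. and LINDSAY, B. G. (2007). Estimating the number of classes. *Ann. Statist.* **35** 917–930.
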